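\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{{\rm d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sg}{\mathsf g}
\newcommand{\sk}{\mathsf k}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
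\newcommand{\ac}{{\rm a}}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{Conical Shocks in Three-Dimensional Steady Supersonic Flows\\
past Lipschitz Cones with Slopes of Large Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the attached shock in steady axisymmetric supersonic flow past an infinite Lipschitz cone.
For potential flow with any adiabatic exponent $\gamma\ge1$ and any incoming Mach number
$M_\infty>1$, we construct global entropy solutions when the slope of the generating curve has small
variation on each dyadic interval. The slope may range over any compact set of values for which the
straight cone carries a supersonic flow, and its total variation may be infinite. On each
cross-section the solution is close in $BV$ to the self-similar flow past the straight cone through
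that section, with an error bound of optimal order. In particular, the theorem of Chen, Kuang, and
Zhang on isothermal flow holds without the large Mach number, the weight on the variation, or the
straight tip, and under their weight the convergence has rate $x^{-1}$. For the full Euler system we
prove global existence and asymptotic stability when the slope has small total variation, for all
supersonic conical flows except those that have both a strong shock and a nearly sonic surface speed.
The proof combines a Glimm scheme, written in nonlocal unknowns, with an energy estimate for the
entropy solution itself.
\end{abstract}

\noindent\textbf{Key words.} Conical shocks, Lipschitz cones, steady supersonic flow, potential flow,
full Euler equations, entropy solutions, $BV$, Glimm scheme, asymptotic stability.

\smallskip
\noindent\textbf{AMS subject classifications.} 35L65, 35L67, 35B35, 35B40, 76J20, 76N10.

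\section{Introduction}

We consider a uniform supersonic stream that meets a pointed body of revolution along its axis. If
the body is a straight cone of moderate angle, a straight conical shock is attached to the vertex and
the flow behind it is self-similar \cite{CF}. We ask for which curved bodies, possibly with corners,
this structure persists all the way to infinity.

Let $x$ be the axial coordinate, $y>0$ the distance to the axis, and $\bx=(x,y)$. We write
$\bu=(u,v)=q(\cos\theta,\sin\theta)$ for the velocity, $\rho$ for the density, $p$ for the pressure,
$c=\sqrt{\gamma p/\rho}$ for the sound speed, $M=q/c$ for the Mach number, and
$S=\gamma^{-1}\ln p-\ln\rho$ for the entropy. In \emph{potential flow}, $\gamma\ge1$, $S$ is constant,
and
\begin{equation}\tag{P}
\dv(y\rho\bu)=0,\qquad \partial_xv-\partial_yu=0,\qquad
\frac{q^2}2+\int_{p_\infty}^p\frac{\dd p}{\rho}=\frac{u_\infty^2}2 .
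\end{equation}
The isothermal case is $\gamma=1$. The \emph{full Euler system}, with $\gamma>1$, is
\begin{equation}\tag{E}
\dv(y\rho\bu)=0,\qquad \dv(y\rho\bu\otimes\bu)+y\nabla p=0,\qquad
\frac{q^2}2+\frac{c^2}{\gamma-1}=\frac{u_\infty^2}2+\frac{c_\infty^2}{\gamma-1}.
\end{equation}
The unknown is $U=(p,\theta,S)$. We treat the two systems together; for (P), all terms that refer to
variations of $S$ are to be omitted. We assume:
\begin{itemize}
\item[$(\mathbf H_1)$] The generating curve $y=b(x)>0$, $x>0$, is Lipschitz, $b(0)=0$, and
$b'\in BV_{\rm loc}(0,\infty)$.
\item[$(\mathbf H_2)$] The incoming state $U_\infty$ has velocity $(u_\infty,0)$ and Mach number
$M_\infty>1$.
\end{itemize}

\begin{definition}\label{def}
An \emph{entropy solution with an attached shock} is a bounded $BV_{\rm loc}$ function $U$ on
$\{x>0,\ y>b(x)\}$, with $\rho$ bounded below, such that:
(i) the system holds in the sense of distributions;
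(ii) the trace of $\bu$ on $y=b(x)$ is tangent to this curve;
(iii) at almost every jump with nonzero mass flux the density increases in the flow direction;
(iv) $U=U_\infty$ above a Lipschitz shock-front $y=\chi(x)>b(x)$ with $\chi(0)=0$.
\end{definition}

Each shock angle $\beta\in(\arcsin M_\infty^{-1},\frac\pi2)$ determines a self-similar \emph{conical
flow} $\bar U_\beta(\omega)$, $\omega_b\le\omega\le\beta$, past a cone of half-angle
$\omega_b=\omega_b(\beta)$. Here $\omega$ is the polar angle. We continue $\bar U_\beta$ smoothly, as a
solution, a little beyond both endpoints. Subscripts $b$ and $s$ denote its values on the cone and
just behind the shock. It is \emph{supersonic} if $M_b>1$. A unit vector $\be$ is a \emph{marching
direction} for a family of conical flows if $\bar\bu\cdot\be>\bar c$ in all of them. We show in
Lemma \ref{lem:range} that, for (P), the slopes $\tan\omega_b$ of the supersonic conical flows form an
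open interval $\mathcal I$, that each such slope belongs to exactly one of these flows, and that every
compact subinterval of $\mathcal I$ has a marching direction.

Given $\be$, let $\ell_x$ be the segment orthogonal to $\be$ that joins $(x,b(x))$ to the shock-front.
Let $\xi\in[0,1]$ be its affine parameter, with $\xi=0$ on the body, and let $\omega_{\rm sh}(x)$ be
the polar angle of its outer end. We compare $U$ with the conical flow $\bar U=\bar U_{\beta(x)}$ past
the straight cone of slope $b(x)/x$ by means of
\[
\mathcal D(x)=|\omega_{\rm sh}(x)-\beta(x)|+\|(p,\theta)-(\bar p,\bar\theta)\|_{BV(\ell_x)}
+\big|S|_{\xi=1-}-\bar S\big|+\int_{\ell_x}\xi\,|\dd S| ,
\]
where $\|\cdot\|_{BV}$ is the supremum plus the total variation. The bending of the body is measured by
\[
\mu=|\dd b'|,\qquad m_\kappa(x)=\int_{(0,x]}\Big(\frac{x'}x\Big)^\kappa\dd\mu(x')\qquad(0<\kappa\le1).
\]
Up to a factor $2$, $\sup_xm_1(x)$ equals $\sup_x\mu((x,2x])$.

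\begin{theorem}[Main theorem]\label{thm:P}
Consider {\rm(P)} with $\gamma\ge1$ under $(\mathbf H_1)$--$(\mathbf H_2)$. Let
$\mathcal J\subset\mathcal I$ be any compact interval and $\be$ any marching direction for it. There
are $\varepsilon,C>0$, independent of $b$, such that the following hold whenever
\begin{equation}\label{hyp}
b'(x)\in\mathcal J\ \text{ a.e.},\qquad \sup_{x>0}m_1(x)<\varepsilon .
\end{equation}

{\rm(i) (Global existence)} There is an entropy solution with an attached shock such that
$\sup_x\TV\{U;\ell_x\}\le C$ and $\TV\{\chi'\}\le C\,\TV\{b'\}$, where the last quantity may be infinite.

{\rm(ii) (Structural stability)} With $\kappa=1$,
\begin{equation}\label{mainest}
\mathcal D(x)\le C\,m_\kappa(Cx)\qquad\text{for all }x>0 .
\end{equation}

{\rm(iii) (Asymptotic behavior)} If $\TV\{b'\}<\infty$, then as $x\to\infty$ the pair $(p,\theta)$
converges in $BV(\ell_x)$, and the shock angle converges, to those of the conical flow of slope
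$b'_\infty=\lim_{x\to\infty}b'(x)$. If $\int_0^\infty x\,\dd\mu<\infty$, the error is $O(x^{-1})$.
\end{theorem}

\begin{theorem}[Full Euler system]\label{thm:E}
Consider {\rm(E)} with $\gamma>1$ under $(\mathbf H_1)$--$(\mathbf H_2)$. Take a supersonic conical
flow, of slope $b_0$, such that
\begin{equation}\label{condE}
\Big(1-\frac{p_\infty}{p_s}\Big)\,\frac{\gamma-1+M_b^{-2}}{\gamma}<\frac67 ,
\end{equation}
and a marching direction for it, for instance that of the generator of its cone. There are
$\varepsilon,C>0$ and $\kappa\in(0,1]$ such that, if $|b'(0+)-b_0|+\TV\{b'\}<\varepsilon$, then
statement {\rm(i)}, estimate \eqref{mainest}, and the first sentence of {\rm(iii)} hold. The comparison
flows are the conical flows near the given one.
\end{theorem}

\begin{remark}
(a) Chen, Kuang, and Zhang \cite[Theorem 1.1]{CKZ} proved existence and convergence, without a rate,
for (P) with $\gamma=1$. They assume that $M_\infty$ is large, that the tip is straight, and that
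$\int_0^\infty(1+|b|)\,\dd\mu$ is small. There $u>c$, so we may take $\be=(1,0)$, and condition (iii)
of Definition \ref{def} selects the same Lax shocks as in \cite{CKZ}. Their limit flow has a shifted
vertex, which changes it only by $O(x^{-1})$.

(b) The body in Theorem \ref{thm:P} need not be close to any one cone. For example,
$b'(x)=b_1+b_2\sin(\epsilon\ln x)$ is allowed if $b_1\pm b_2\in\mathcal I$ and $\epsilon$ is small.
Estimate \eqref{mainest} is a rigorous form of the tangent-cone rule of aerodynamics \cite{And}. Its
order cannot be improved for (P): if $b'$ is monotone, then $|b'(x)-b(x)/x|=m_1(x)$ a.e., so the slip
condition forces $\mathcal D(x)\ge C^{-1}m_1(x)$.

(c) Condition \eqref{condE} holds for every supersonic conical flow with $p_s\le7p_\infty$. It holds
for shocks of any strength if $(7-\gamma)M_b^2\ge7$; for air, $M_b\ge1.12$ suffices. We do not know
whether \eqref{condE} can be dropped. We do not address uniqueness.
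\end{remark}

We recall the earlier work. Global weak solutions past a curved cone were first obtained by Lien and
Liu \cite{LL}, for slender cones and large $M_\infty$, with a Glimm scheme built from self-similar
solutions with moving centers. Wang and Zhang \cite{WZ} treated potential flow with $1<\gamma<3$ past
cones that need not be slender, and \cite{CKZ} treated $\gamma=1$, again for large $M_\infty$. Chen, Pu,
and Zhang \cite{CPZ} solved the inverse problem, in which a surface pressure of small total variation
is prescribed, for large $M_\infty$. For smooth perturbations, global piecewise smooth potential flows
were constructed in \cite{CXY,CY1,CY2,LWY,HZ}, also for fast incoming flow. Piecewise smooth solutions
of (E) near the vertex were studied by S.~Chen \cite{Ch}. For wedges, small total variation of the slope
is known to suffice \cite{Zh,CZZ}, but there the background is constant and there is no source term.

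At a finite Mach number the shock layer is not thin, and the geometric source couples the wave
families with coefficients that are not small. A functional that records only the absolute strengths
of waves cannot see the cancellation in this coupling. We therefore use two estimates on each interval
$x_0\lesssim x\lesssim e^Tx_0$. The first bounds the variation at the end of the interval by a small
multiple of the initial variation plus an $L^1$ norm, in the manner of Lasota and Yorke \cite{LY}. It
comes from a fractional-step Glimm scheme \cite{Gl,DH} in nonlocal unknowns. The change of unknowns is
adapted from Dafermos's redistribution of damping \cite{Da1}, and the functional has
position-dependent weights, as in \cite{CEGGP}. The second estimate controls the $L^1$ norm through an
energy identity for the linearized problem, which the entropy solution satisfies up to cubic errors.
Together they give a contraction. We then change the background and repeat, and this allows the slope
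to drift by a large amount. For (E), the contact discontinuities do not decay. They accumulate on the
body, where the background pressure gradient vanishes, and for this reason they carry the weight $\xi$.

The paper is organized as follows. In \S2 we recall the homogeneous system, and in \S3 we study the
conical flows and their linearization. The unknowns and the Riemann problems are introduced in \S4, the
scheme in \S5, and the interaction estimates in \S6. In \S7 we obtain solutions on a finite interval.
In \S8 we prove the energy estimate and both theorems. Appendix A contains the only use of
\eqref{condE}.

\section{Homogeneous System}

Fix a unit vector $\be$ and put $X=\bx\cdot\be$, $Y=\bx\cdot\be^\perp$, where $\perp$ is the rotation by
$\frac\pi2$. Both systems take the form
\begin{equation}\label{sys}
\partial_X\cC(U)+\partial_Y\cF(U)=y^{-1}\cG(U).
\end{equation}
We use the following classical facts about the homogeneous system near a state with $\bu\cdot\be>c$;
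see \cite{CF,Da,Zh,CZZ}. The matrix $D\cC$ is invertible and the system is strictly hyperbolic. The
\emph{acoustic} families $1$ and $2$ have the Mach directions $\theta\mp\arcsin M^{-1}$. They are
genuinely nonlinear, and their Lax shocks are the compressive ones. For (E) there is a linearly
degenerate family $0$ between them, with direction $\theta$. Only $S$ jumps across its contact
discontinuities. The wave curves are $C^2$. If two adjacent Riemann fans have strengths $\alpha$ and
$\alpha'$, the fan that joins the extreme states has strengths
\begin{equation}\label{glimm}
\alpha+\alpha'+O(1)D(\alpha,\alpha'),\qquad
D(\alpha,\alpha')=\sum\{|\alpha_i||\alpha'_j|:\ \alpha_i,\alpha_j'\text{ approach}\};
\end{equation}
see \cite{Gl}. Two contact discontinuities never approach.

Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $\bu/q$ and $\bu^\perp/q$. For
smooth flows, \eqref{sys} is equivalent to
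\begin{equation}\label{nat}
\partial_\parallel\theta+\frac{\partial_\perp p}{\rho q^2}=0,\qquad
\partial_\perp\theta+\Big(\frac1{\gamma p}-\frac1{\rho q^2}\Big)\partial_\parallel p+\frac{\sin\theta}y=0,
\qquad\partial_\parallel S=0 .
\end{equation}
When $S$ is constant, the first two left-hand sides are $q^{-1}\curl\bu$ and
$(y\rho q)^{-1}\dv(y\rho\bu)$.

\begin{lemma}\label{lem:ent}
Let $U$ be a $BV$ weak solution in a region where $\bx$ lies, uniformly, strictly between the two Mach
directions. If its jumps are small enough, condition {\rm(iii)} of Definition {\rm\ref{def}} is
equivalent to
\begin{equation}\label{ent}
\bx\cdot\big(\dv(y\rho\bu\otimes\bu)+y\nabla p\big)\ge0\ \text{ for {\rm(P)}},\qquad
\dv(y\rho S\bu)\ge0\ \text{ for {\rm(E)}}.
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule in $BV$ \cite{Vo}, both measures are carried by the jump set. For (E) the claim is
classical. For (P), let $\mathbf n$ be the unit normal of a jump with $u_n=\bu\cdot\mathbf n>0$. The
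density of the measure is $y[\rho u_n^2+p]\,\bx\cdot\mathbf n$, and $\bx\cdot\mathbf n>0$ because the
jump is nearly a Mach line. At fixed tangential velocity, $j=\rho u_n$ first increases and then
decreases with $u_n$, and $\dd(\rho u_n^2+p)=u_n\,\dd j$. If $j_0$ is the common value of $j$ on the two
sides, then $[\rho u_n^2+p]=-\int_{u_n^-}^{u_n^+}(j-j_0)\,\dd u_n$. This is positive exactly when
$u_n^+<u_n^-$.
\end{proof}

\section{Properties of the Background Solutions}

\subsection{Conical flows}
In polar coordinates $(r,\omega)$ write $\bar\bu=l\,\be_r-n\,\be_\omega$. We omit the bars on
coefficients in this section. Put
\[
N=\frac nc,\qquad \nu=\frac v{\sin\omega}=l-n\cot\omega,\qquad\varpi=\frac\nu{1-N^2},\qquad
\varrho=\rho\sin\omega,\qquad\varkappa=\frac{\rho_s}{\rho_\infty}>1 .
\]
For both systems a conical flow has constant entropy and solves the Taylor--Maccoll equation
$\bar\bu'=-\varpi\,\be_\omega$. Hence
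\begin{equation}\label{TM}
l'=-n,\qquad n'=l+\varpi,\qquad qq'=n\varpi,\qquad\nu'=-(\nu+\varpi)\cot\omega .
\end{equation}
At $\omega=\beta$ it equals the state $\Theta(\beta)$ behind the compressive shock of inclination
$\beta$, for which
\begin{equation}\label{RH}
l=u_\infty\cos\beta,\qquad\varkappa n=u_\infty\sin\beta,\qquad\nu=(1-\varkappa^{-1})\,l,\qquad0<N<1 .
\end{equation}
As $\omega$ decreases from $\beta$, and as long as $n>0$, \eqref{TM} shows that $l$ and $\nu$ increase,
that $n$, $q$, $M$, $N$ decrease, and that $c$ does not decrease. Since $n'\ge\nu\ge v_s/\sin\omega$,
the function $n$ has a first zero $\omega_b>0$. This zero is simple, so it depends smoothly on $\beta$.
On $[\omega_b,\beta]$,
\begin{equation}\label{mono}
0<\nu\le l\le q_b\le q,\qquad c\le c_b,\qquad M\ge M_b,\qquad 0\le N\le N_s<1 .
\end{equation}
From now on $M_b>1$. As $N<1$ and $l>0$, every ray in the layer lies strictly between the Mach
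directions.

\subsection{The linearized problem}
To a perturbation $U-\bar U$ we associate $\sigma=S-\bar S$ and the vector
\[
V=-\frac{p-\bar p}{\rho q^2}\,\bar\bu+(\theta-\bar\theta)\,\bar\bu^\perp=V_r\be_r+V_\omega\be_\omega .
\]
If $\sigma=0$, then $V=\bu-\bar\bu$ to first order. Define
\[
K(\omega)=\int_\beta^\omega\frac{ln}{c^2-n^2},\qquad\tau=\ln r-K,\qquad
a=e^KV_r,\qquad f=e^{2K}\varrho\Big((1-N^2)V_\omega+\frac{ln}{c^2}V_r\Big),
\]
and the positive coefficients
\[
\sa=\frac{e^{-K}}{\varrho(1-N^2)},\qquad\sbb=\frac{e^K\varrho\,(M^2-1)}{1-N^2}.
\]
For (E) define also
\[
g=\Big(1+\frac2{(\gamma-1)M^2}\Big)\frac{n\varpi}{q^2},\qquad g_1=e^Klg,\qquad g_2=e^{2K}\varrho ng,
\qquad z=(\varkappa-1)N_s^2 .
\]
The normal shock relations give
\begin{equation}\label{z}
\gamma z=1-p_\infty/p_s,\qquad 1-N_s^2=\tfrac12(\gamma+1)z .
\end{equation}

\begin{lemma}\label{lem:lin}
In the coordinates $(\tau,\omega)$, the linearization of \eqref{nat} at $\bar U$ is
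\begin{equation}\label{lin}
\partial_\omega a=\sa(\partial_\tau+1)f-g_1\sigma,\qquad
\partial_\omega f=\sbb(\partial_\tau+2)a+g_2\sigma,\qquad
n(1-N^2)\partial_\omega\sigma=l\,\partial_\tau\sigma .
\end{equation}
If the shock is moved to $\omega=\beta+d(\tau)$, the linearized jump conditions are
\begin{equation}\label{linRH}
a=-\scc_1\iota,\qquad f=\scc_2\iota+\scc_3d,\qquad\sigma=\scc_4\iota,\qquad\iota:=d+\partial_\tau d .
\end{equation}
Here $\scc_1,\scc_2,\scc_3>0$. With all quantities taken at $\omega=\beta$, we have $\scc_3=\varrho\nu$ and
\begin{align*}
&\scc_1=(\varkappa-1)n,&&\scc_2=\varrho\nu,&&\scc_4=0&&\text{for {\rm(P)}},\\
&\scc_1=\frac{\nu n}l\Big(1+\frac z{M^2}\Big),&&\scc_2=\varrho\nu\Big(1-(\gamma-1)z-\frac z{M^2}\Big),
&&\scc_4=\frac{(\gamma-1)z\nu}n&&\text{for {\rm(E)}}.
\end{align*}
\end{lemma}

\begin{proof}
The proof has two steps.

1. In the first two equations of \eqref{nat}, $S$ enters only through $1/(\rho q^2)$. At fixed $p$,
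Bernoulli's law gives $\partial_S\ln(\rho q^2)=-\Xi$, where $\Xi=1+\frac2{(\gamma-1)M^2}$. Since
$\nabla\bar p=-\rho q\nabla q$, the linearized equations are
\[
\curl V=\sigma\,\Xi\,\partial_\perp q,\qquad
\dv\Big(y\rho\Big(V-\frac{\bar\bu\cdot V}{c^2}\bar\bu\Big)\Big)=-y\rho\,\sigma\,\Xi\,\partial_\parallel q,
\qquad\bar\bu\cdot\nabla\sigma=0 .
\]
By \eqref{TM}, $r\Xi\partial_\perp q=lg$ and $r\Xi\partial_\parallel q=-ng$. With $f_0=e^{-2K}f$, the
first two equations read, in the coordinates $(r,\omega)$,
\begin{align*}
\partial_\omega V_r&=(r\partial_r+1)\Big(\frac{f_0}{\varrho(1-N^2)}-K'V_r\Big)-lg\sigma,\\
\partial_\omega f_0&=(r\partial_r+2)\Big(\frac{\varrho(M^2-1)}{1-N^2}V_r-K'f_0\Big)+\varrho ng\sigma .
\end{align*}
Now \eqref{lin} follows from $\partial_\tau=r\partial_r$ and
$\partial_\omega|_\tau=\partial_\omega|_r+K'r\partial_r$.

2. To first order the inclination of the shock is $\beta+\iota$, so the perturbation behind it is
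$\Theta'(\beta)\iota-\bar U'(\beta)d$. The second term has $V=\varpi d\,\be_\omega$ and $\sigma=0$,
which gives $\scc_3$. Let a dot denote the derivative along $\Theta$. Differentiating \eqref{RH}, with
the frame $(\be_r,\be_\omega)$ turning with $\beta$, we find
\[
\dot\bu\cdot\be_r=-(\varkappa-1)n,\qquad(\rho\bu)^{\textstyle\cdot}\cdot\be_\omega=\rho\nu .
\]
For (P), $V=\dot\bu$ and we are done. For (E), the relation $p-p_\infty=\rho n^2(\varkappa-1)$ gives
$\dot p/\rho=ln(2-\varkappa^{-1})-n\dot n$. Inserting this into
$q\dot q+\dot p/\rho+c^2\dot S/(\gamma-1)=0$ yields $c^2\dot S=(\gamma-1)(\varkappa-1)n\nu$, that is,
$\dot S=\scc_4$. Finally,
\[
\dot\bu=V-\frac{\dot S\,\bar\bu}{(\gamma-1)M^2},\qquad
\frac{\dot\rho}\rho=-\frac{\bar\bu\cdot V}{c^2}-\dot S ,
\]
and substitution gives $\scc_1$ and $\scc_2$. We have $\scc_2>0$ because $\gamma z<1<M$.
\end{proof}

Given a function $\Pi(\omega)$, every solution of \eqref{lin} satisfies
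\begin{equation}\label{id}
\partial_\omega J=\partial_\tau\mathsf e+\mathsf d,
\end{equation}
where
\begin{gather*}
J=af+\Pi\sigma^2,\qquad
\mathsf e=\tfrac12(\sa f^2+\sbb a^2)+\frac{l\,\Pi\,\sigma^2}{n(1-N^2)},\\
\mathsf d=\sa f^2+2\sbb a^2-g_1\sigma f+g_2\sigma a+\Pi'\sigma^2 .
\end{gather*}
For (P) we take $\Pi=0$. For (E) we assume \eqref{condE} from now on and use the next lemma, which is
proved in Appendix A.

\begin{lemma}\label{lem:Pi}
If \eqref{condE} holds, then
$\displaystyle\scc_4^2\int_{\omega_b}^\beta\Big(\frac{g_1^2}{4\sa}+\frac{g_2^2}{8\sbb}\Big)\dd\omega<\scc_1\scc_2$.
\end{lemma}

Let $\Pi(\omega_b)=0$, and let $\Pi'$ be this integrand multiplied by a constant slightly larger than
$1$. Then $\Pi'\asymp\Pi/n\asymp(\omega-\omega_b)^2$. For both systems we obtain
\begin{equation}\label{coer}
\mathsf d\asymp\mathsf e\asymp a^2+f^2+(\omega-\omega_b)^2\sigma^2,\qquad
J\le-\scc_1\scc_3\,(d^2+d\,\partial_\tau d)\quad\text{at $\omega=\beta$ under \eqref{linRH}}.
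\end{equation}

\subsection{The supersonic range}

\begin{lemma}\label{lem:range}
At each conical flow considered above, $\omega_b'(\beta)>0$, and the generator of the cone is a
marching direction. For {\rm(P)}, if $\bar U_{\beta_*}$ is supersonic, then so is $\bar U_\beta$ for
every $\beta<\beta_*$, and the generator of the cone of $\bar U_{\beta_*}$ is a marching direction for
all of these flows.
\end{lemma}

\begin{proof}
1. The function $\partial_\beta\bar U_\beta$ is a solution of \eqref{lin}--\eqref{linRH} that is
independent of $\tau$, with $d=\iota=1$. By \eqref{id}--\eqref{coer}, $J$ is nondecreasing and
$J(\beta)<0$. Thus $af<0$ on $[\omega_b,\beta]$, and the signs at $\beta$ show that $a<0<f$. At
$\omega_b$, $f$ is a positive multiple of $-\partial_\beta n=n'\omega_b'$. Hence $\omega_b'>0$.

2. Let $\omega_*$, $q_*$, $c_*$ be the values of $\omega_b$, $q_b$, $c_b$ for $\beta_*$, and let
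$\be=\be_r(\omega_*)$. In this step we extend $\bar\bu_\beta$ by $(u_\infty,0)$ for $\omega>\beta$.
Suppose $\omega_b(\beta)\le\omega_*$. As $\omega$ increases, all increments of $\bar\bu_\beta$,
including its jump, are nonpositive multiples of $\be_\omega$, and
$\be_\omega\cdot\be=\sin(\omega_*-\omega)$. Therefore $\bar\bu_\beta\cdot\be$ is smallest at
$\omega_*$:
\[
\bar\bu_\beta\cdot\be\ge l(\omega_*;\beta).
\]
For $\beta=\beta_*$ the right-hand side is $q_*>c_*\ge c$, which proves the first sentence.

3. For (P), let $(\beta_1,\beta_*]$ be the maximal interval of supersonic flows ending at $\beta_*$. On
it, $\omega_b\le\omega_*$. The continuous function $\beta\mapsto l(\omega_*;\beta)$ is constant for
$\beta<\omega_*$ and has derivative $e^{-K}a<0$ for $\beta>\omega_*$. Hence
$q\ge\bar\bu_\beta\cdot\be\ge q_*$, and so $c\le c_*<q_*$. These bounds are uniform, so
$\beta_1=\arcsin M_\infty^{-1}$.
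\end{proof}

From now on we fix a compact interval $\mathcal B$ of shock angles and a marching direction $\be$ for
it. For (P), $\mathcal B$ corresponds to $\mathcal J$. For (E), it is a small neighborhood of the given
angle. All constants below are uniform in $\beta\in\mathcal B$.

\section{Riemann Solutions near a Background Solution}

\subsection{Characteristic unknowns}
Fix $\beta\in\mathcal B$. Put $t=\ln X$ and $\eta=Y/X$, and let $\eta_b<\eta_s$ correspond to
$\omega_b$ and $\beta$. Then $\tau=t+\psi(\omega)$ with a smooth function $\psi$. By \eqref{lin}, the
Mach lines satisfy $\dd t=(\pm\sqrt{\sa\sbb}-\psi')\,\dd\omega$. Downstream, $t$ increases along both of
them, while $\omega$ increases along one and decreases along the other. Therefore
\begin{equation}\label{space}
|\psi'|<\sqrt{\sa\sbb}=\frac{\sqrt{M^2-1}}{1-N^2}<\frac l{|n|(1-N^2)} .
\end{equation}
The last inequality is equivalent to $N^2<1$. Define $w=(w_\ac,w_0)$, $w_\ac=(w_1,w_2)$, by
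\[
w_{1,2}=e^{3\psi/2}\big((\sa/\sbb)^{1/4}f\pm(\sbb/\sa)^{1/4}a\big),\qquad w_0=\sigma .
\]
Thus $U=\bar U(\eta)+\sR(\eta)w$, where $\sR$ is smooth, invertible, and block diagonal with respect to
the splitting $(w_\ac,w_0)$.

\begin{lemma}\label{lem:w}
For smooth solutions, \eqref{sys} is equivalent to
$\partial_tw+\sA(w,\eta)\partial_\eta w=\sg(w,\eta)$, where:

{\rm(i)} $\sA$ is block diagonal, $\sA_{00}$ does not depend on $w_0$, and
$\sA(0,\eta)=\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2,\Lambda_0)$ with
$\Lambda_1<\Lambda_0<\Lambda_2$, $\Lambda_1<0<\Lambda_2$, and $-\Lambda_0/(\eta-\eta_b)\asymp1$;

{\rm(ii)} $\sg_0\equiv0$, $\sg(0,\eta)=0$, and $\sH:=\partial_w\sg(0,\eta)$ has
$\sH_{11}=\sH_{22}=-\frac32$;

{\rm(iii)} $\sg(w,\eta)=\sg^{\ac}(w,\eta)\,w_\ac+\sg^{0}(w,\eta)\,(\eta-\eta_b)\,w_0$ with smooth
$\sg^\ac$ and $\sg^0$.
\end{lemma}

\begin{proof}
The block structure and the statements about the last row are read from \eqref{nat}; note that
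$\Lambda_0$ is a positive multiple of $-n$. In the coordinates $(t,\omega)$, \eqref{lin} gives
\[
\partial_\omega w_{1,2}=(\psi'\pm\sqrt{\sa\sbb}\,)(\partial_t+\tfrac32)w_{1,2}
+\text{multiples of the other components of }w .
\]
Together with \eqref{space}, this proves (i) and (ii). In the first two equations of \eqref{nat}, $S$
occurs only in the coefficients of $\nabla p$, and $\nabla\bar p=0$ at $\eta_b$. Hence
$\sg((0,w_0),\eta_b)=0$ for all $w_0$, and (iii) follows.
\end{proof}

Consider a flow between a wall $Y=B(X)$ and a shock $\eta=\eta_{\rm sh}(t)$ for $0\le t\le T$, with
$B(1)=\eta_b$. As before, $\xi\in[0,1]$ is the affine parameter of a cross-section. We set
\begin{gather*}
\cN(t)=|\eta_{\rm sh}-\eta_s|+\int_0^1\big(|w_\ac|+\xi|w_0|\big)\dd\xi,\qquad
\cV(t)=\cN(t)+\int_0^1\big(|\dd w_\ac|+\xi|\dd w_0|\big),\\
\Sigma(t)=\int_0^1|\dd w_0|,\qquad\cW=\sup_{(1,e^T)}|B'-\eta_b|+\TV\{B';(1,e^T)\}.
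\end{gather*}
Then $\sup(|w_\ac|+\xi|w_0|)\le C\cV$ and $\sup|w|\le C(\cV+\Sigma)$. Up to constants, $\cV$ is the
quantity $\mathcal D$ formed with $\bar U_\beta$. For $0<\delta<\frac1{10}$ and any $w\in BV(0,1)$,
\begin{equation}\label{interp}
|w_\ac(0+)|+|w(1-)|+\int_0^\delta|w_0|\le C\int_{(0,2\delta)\cup(1-\delta,1)}
\big(|\dd w_\ac|+\xi|\dd w_0|\big)+\frac C\delta\int_0^1\big(|w_\ac|+\xi|w_0|\big).
\end{equation}
To see this, compare the traces with averages, and compare $w_0(\xi)$ with $w_0(\xi+\delta)$.

\subsection{Removal of the coupling}
We have $\partial_t\cC+\partial_\eta(\cF-\eta\cC)=X\cG/y-\cC$, and $X/y$ is a function of $\eta$.
Subtracting the same equation for $\bar U$, we write \eqref{sys} as
\begin{equation}\label{hat}
\partial_t\hat\cC(w,\eta)+\partial_\eta\hat\cF(w,\eta)=\hat\cG(w,\eta),
\end{equation}
where all three functions vanish at $w=0$ and $\partial_w\hat\cF=\partial_w\hat\cC\,\sA$.

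Let $\bar\xi=(\eta-\eta_b)/(\eta_s-\eta_b)$, and let $\delta>0$ be a small number, to be fixed in \S7.
Take smooth functions $\phi_0(\eta),\phi_1(\eta)$ with values in $[0,1]$, supported in
$\{2\delta<\bar\xi<1-2\delta\}$, such that $\phi_1=1$ for $3\delta\le\bar\xi\le1-3\delta$ and $\phi_0=1$
on the support of $\phi_1$. Define
\[
\sK=\sK^0\,\big(\partial_w\hat\cC(0,\eta)\big)^{-1},\qquad
\sK^0_{ij}=\frac{\phi_1\sH_{ij}}{\Lambda_i-\Lambda_j}\ \ (i\ne j),\qquad\sK^0_{ii}=0 .
\]
Row $0$ of $\sK$ vanishes. The new unknown $W$ and the potentials $Z,\tilde Z$ are given by
\begin{equation}\label{Z}
w=W+\sK Z,\qquad\partial_\eta Z=\phi_0\hat\cC,\qquad
\partial_\eta\tilde Z=\phi_0'\hat\cF+\phi_0\hat\cG,\qquad Z=\tilde Z=0\ \text{ on the wall}.
\end{equation}
Given $W$, this is an ordinary differential equation for $(Z,\tilde Z)$. By Gronwall's inequality, $\cN$
and $\cV$ are comparable to the same expressions formed with $W$, with constants depending on $\delta$.

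For a solution, \eqref{hat} gives $\partial_tZ=\tilde Z-\phi_0\hat\cF$. Hence, formally,
$\partial_tW+\sA\partial_\eta W=\Gamma$, where
\[
\Gamma(W,\eta,Z,\tilde Z)=\sg-\sK(\tilde Z-\hat\cF)-\sA(\sK'Z+\sK\hat\cC)
\qquad\text{evaluated at }w=W+\sK Z .
\]
We have $\Gamma_0\equiv0$ and $\Gamma(0,\eta,0,0)=0$. Moreover,
$\partial_W\Gamma(0,\eta,0,0)=\sH+\sK^0\Lambda-\Lambda\sK^0$, so that
\begin{equation}\label{diag}
\partial_{W_i}\Gamma_i(0,\eta,0,0)=\sH_{ii},\qquad
\partial_{W_j}\Gamma_i(0,\eta,0,0)=(1-\phi_1)\sH_{ij}\quad(i\neq j).
\end{equation}
The families are now coupled only in two thin strips along the boundaries.

\subsection{The three Riemann problems}
For a frozen parameter $\pi=(\eta,Z)$, put $\mathcal U(W,\pi)=\bar U(\eta)+\sR(\eta)(W+\sK(\eta)Z)$. The
strength $\alpha_i$ of an $i$-wave of the homogeneous system is the jump of $W_i$ across it, and
$\alpha_\ac=(\alpha_1,\alpha_2)$.

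\begin{lemma}\label{lem:riem}
For data near the background, the following problems have unique solutions near the background, with
$C^2$ dependence on the data.

{\rm(i)} The states $\mathcal U(W^\pm,\pi)$ are joined by a fan of strengths
\begin{equation}\label{strength}
\alpha=W^+-W^-+\mathcal M(W^-,W^+,\pi)\,(W^+_\ac-W^-_\ac),\qquad
\mathcal M\in C^1,\quad\mathcal M(0,0,(\eta,0))=0 .
\end{equation}

{\rm(ii)} Near $\eta_b$, a state tangent to a wall of slope $B'$ is joined to $\mathcal U(W,\pi)$ by a
$2$-wave of strength $\alpha_2(W,\eta,B')$. At the background, $\partial_{W_1}\alpha_2=1$. Everywhere,
$|\partial_{W_0}\alpha_2|\le C|\alpha_2|$.

{\rm(iii)} Near $\eta_s$, the state $\mathcal U(W,\pi)$ is joined to $U_\infty$ by a $1$-wave, a
contact discontinuity, and a strong shock of slope $s=\dd Y/\dd X$. The triple $(\alpha_1,\alpha_0,s)$
is a function of $(W,\eta)$, and at the background $K_{\rm s}:=|\partial_{W_2}\alpha_1|<1$.
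\end{lemma}

\begin{proof}
(i) At $w=0$ the eigenvectors are the coordinate vectors. If $W_\ac^+=W_\ac^-$, the solution is a single
contact discontinuity, so $\alpha=W^+-W^-$ exactly. This gives \eqref{strength}.

(ii) The linearized slip condition is $f=0$, that is, $w_1+w_2=0$. So $\alpha_2=W_1+W_2$ to first order
in $W$, and the implicit function theorem applies. The zero set of $\alpha_2$ is defined by a condition
on $\theta$ alone, so $\partial_{W_0}\alpha_2$ vanishes on it.

(iii) By \eqref{linRH}, the acoustic part of the tangent to the shock polar is proportional to
$(\scc_2\sqrt\sa-\scc_1\sqrt\sbb,\ \scc_2\sqrt\sa+\scc_1\sqrt\sbb)$. The second component is nonzero, so
the implicit function theorem applies, and $K_{\rm s}$ is the modulus of the ratio of the two components.
\end{proof}

\section{Construction of Approximate Solutions}

Let $h=1/j_*$, $\xi_j=jh$ for $0\le j\le j_*$, and $X_k=e^{k\Delta t}$. We take $T/\Delta t$ to be an
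integer and $\Delta t/h$ between two small fixed constants, so that no wave moves by $h/2$ in $\xi$
during one step. The wall is replaced by its inscribed polygon, with slope $B'_k$ on $(X_k,X_{k+1})$.
Cell $j$ lies between the nodes $\xi_{j-1}$ and $\xi_j$. Let $\vartheta_0,\vartheta_1,\dots$ be
independent and uniformly distributed in $(0,1)$.

The data at level $X_k$ are the position of the shock and the cell values $W_1,\dots,W_{j_*}$. At $k=0$
they are obtained by evaluating the initial profile of $W$ at the midpoints of the cells. One step
consists of the following operations.

\begin{enumerate}
\item[(a)] \emph{Parameters.} Let $\eta_j$ be the value of $\eta$ at node $j$. Compute
$(Z_j,\tilde Z_j)$ from \eqref{Z} by Euler's method, and put $\pi_j=(\eta_j,Z_j)$.
\item[(b)] \emph{Source.} Put $\hat W_j=W_j+\Delta t\,\Gamma(W_j,\eta_j,Z_j,\tilde Z_j)$.
\item[(c)] \emph{Waves.} At each node $j$ solve the appropriate problem of Lemma \ref{lem:riem}, with
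parameter $\pi_j$ and the adjacent values $\hat W$. Continue the strong shock to $X_{k+1}$ with the
slope so obtained. In the zone $|\xi-\xi_j|<h/2$, let $U^h$ be this Riemann solution, let $\pi^h=\pi_j$,
and define $W^h$ by $U^h=\mathcal U(W^h,\pi^h)$. Beyond the strong shock, $U^h=U_\infty$.
\item[(d)] \emph{Sampling.} The new value in cell $j$ is $W^h$ at $X=X_{k+1}-$,
$\xi=\xi_{j-1}+\vartheta_kh$.
\end{enumerate}
Note that $W^h$ is continuous across the lines that separate the zones.

Let $\alpha^j$ be the strengths at node $j$, and $s$ the shock slope, that Lemma \ref{lem:riem} assigns
to the values $W_j$ at level $k$. Let $\hat\alpha^j,\hat s$ be those assigned to $\hat W_j$, and
$\alpha^{j,+},s^+$ those at level $k+1$. Fix a smooth function $0\le\zeta\le1$ on $[0,1]$ with $\zeta=1$
outside $(4\delta,1-4\delta)$ and $\int\zeta\le10\delta$. Let $\cN_k$ be $\cN$ formed with the cell
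values, and put
\[
\cV_k=\cN_k+\sum_j\big(|\alpha^j_\ac|+\xi_j|\alpha_0^j|\big),\qquad
L^\zeta_k=\sum_j\zeta(\xi_j)\big(|\alpha^j_\ac|+\xi_j|\alpha_0^j|\big),\qquad
\Sigma_k=\sum_j|\alpha_0^j| .
\]
We run the scheme as long as
\begin{equation}\label{small}
\cV_k+\Sigma_k+\cW\le\varepsilon_1 .
\end{equation}
Then $|\bar\xi(\eta_j)-\xi_j|\le C(\cN_k+\cW)$, which is much smaller than $\delta$ if $\varepsilon_1$
is small.

\section{Local Interaction Estimates}

Until $\delta$ is fixed, $C$ is independent of $\delta$, $C_\delta$ may depend on it, and $o(1)$ tends
to zero with $\varepsilon_1+h$ for fixed $\delta$. None of these depends on $T$. The symbol $R_k$ stands
for any quantity of the form
\begin{equation}\label{R}
R_k=CL_k^\zeta+o(1)\cV_k+C_\delta(\cN_k+\cW+h).
\end{equation}
By \eqref{strength}, the jump of $W$ at an interior node is $\alpha^j+o(1)|\alpha_\ac^j|$. So
\eqref{interp} and Lemma \ref{lem:riem}(iii) give, for the step function $W$ at level $k$,
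\begin{equation}\label{trace}
|W_\ac(0+)|+|W(1-)|+\int_0^\delta|W_0|\,\dd\xi+|s-\eta_s|\le R_k .
\end{equation}

\begin{lemma}[Source step]\label{lem:source}
$\displaystyle\sum_{i,j}\big|\hat\alpha_i^j-(1+\sH_{ii}\Delta t)\alpha_i^j\big|+|\hat s-s|\le\Delta t\,R_k$.
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]_j$ be the difference between cells $j+1$ and $j$. We claim that
\begin{equation}\label{dGamma}
\sum_{i}\sum_{0<j<j_*}\big|[\Gamma_i]_j-\sH_{ii}[W_i]_j\big|\le R_k .
\end{equation}
Where $\xi\ge\delta$, $\partial_W\Gamma$ differs by $o(1)$ from the matrix \eqref{diag}. The
off-diagonal entries of that matrix are bounded by $C\zeta$, and those in column $0$ by $C\zeta\xi$,
because of Lemma \ref{lem:w}(iii). Also
$|\partial_\eta\Gamma|\le C_\delta(|W|+|Z|+|\tilde Z|)$, and the supremum and the variation of
$(Z,\tilde Z)$ are at most $C_\delta\cN_k$. So this region contributes $R_k$.

Where $\xi\le\delta$, we have $\zeta=1$ and $\Gamma=\sg(W,\eta)$. There Lemma \ref{lem:w} gives
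\[
|\partial_{W_\ac}\sg|\le C,\qquad|\partial_{W_0}\sg|\le C\xi+C(\cV_k+\cW+h),\qquad
|\partial_\eta\sg|\le C|W| .
\]
Since $\Sigma_k\le\varepsilon_1$, this region also contributes $R_k$, by \eqref{trace}. This proves
\eqref{dGamma}.

The source step changes $\mathcal M$ in \eqref{strength} by $o(1)\Delta t$, and $\mathcal M=o(1)$. So
\eqref{dGamma} gives the estimate at the interior nodes. In the first and last cells,
$|\Gamma|\le R_k$ by Lemma \ref{lem:w}(iii) and \eqref{trace}. The strengths at the two boundary nodes
are bounded by $CL_k^\zeta$. This gives the estimate at these nodes and for $s$.
\end{proof}

The sampling points cut each fan $\hat\alpha^j$ into at most two pieces. One stays at node $j$, and the
other moves to a neighboring node. Let $\check\alpha^j$ be the sum of the strengths of the pieces that
end at node $j$. Let $D_k$ be the sum of the quantities $D$ in \eqref{glimm} over the pairs of pieces
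that end at the same node. The total strength of the acoustic waves that hit the boundaries is
$I_k=|\check\alpha_1^0|+|\check\alpha_2^{j_*}|$.

\begin{lemma}[Sampling step]\label{lem:sample}
There is a constant $C_0$, independent of $\delta$, such that
\begin{align}
\sum_{0<j<j_*}|\alpha^{j,+}-\check\alpha^j|&\le CD_k+\Delta t\,R_k,\label{s1}\\
|\alpha_2^{0,+}-\check\alpha_2^0|&\le(1+o(1))|\check\alpha_1^0|+CD_k+C|B'_{k+1}-B'_k|+\Delta t\,R_k,\label{s2}\\
|\alpha_1^{j_*,+}-\check\alpha_1^{j_*}|&\le(K_{\rm s}+o(1))|\check\alpha_2^{j_*}|+\Delta t\,R_k,\label{s3}\\
|\alpha_0^{j_*,+}-\check\alpha_0^{j_*}|+|s^+-\hat s|&\le C_0|\check\alpha_2^{j_*}|+\Delta t\,R_k.\label{s4}
\end{align}
Moreover,
\begin{equation}\label{Ngrow}
\cN_{k+1}\le\cN_k+C_\delta\Delta t\,(\cV_k+\cW+h).
\end{equation}
\end{lemma}

\begin{proof}
Sampling changes a cell value by at most a constant times the strengths at the two adjacent nodes, and
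contact discontinuities do not change $W_\ac$. The source step changes the integral in $\cN_k$ by at
most $C_\delta\Delta t(\cV_k+\cW+h)$. The value of $\eta$ changes by $O(\Delta t\,\cW)$ at the wall and
by $O(\Delta t)|\hat s-\eta_{j_*}|\le\Delta t\,R_k$ at the shock. This proves \eqref{Ngrow}. It also shows
that $W$ changes by $o(1)h$ in $L^1$ and that the nodes move by $o(1)h$. By the discrete Gronwall
inequality, the new parameter at a node differs from the old parameter at the same or a neighboring node
by $O(h)$ in $\eta$ and by $o(1)h$ in $Z$. We now distinguish three cases.

\emph{Case 1: an interior node.} Keep the end values $W^\pm$ of each piece and replace its parameter by
the new parameter of the node. Since $\partial_\eta\mathcal M=o(1)$ and
$|\partial_Z\mathcal M|\le C_\delta$, formula \eqref{strength} shows that the strengths of the piece
change by $o(1)h$ times its acoustic strength. The pieces at the node are now adjacent fans of the
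homogeneous system, and \eqref{glimm} gives \eqref{s1}.

\emph{Case 2: the wall.} First keep $\eta$ and $B'$ fixed. If $\vartheta_k<\frac12$, the new cell value
lies in the old wall fan, and the piece that stays solves the new problem. If $\vartheta_k>\frac12$, the
new value is reached from the old one by crossing the $1$-wave $\check\alpha_1^0$ and possibly the
contact discontinuity $\check\alpha_0^0$. By Lemma \ref{lem:riem}(ii), $\alpha_2$ then changes by at most
\[
(1+o(1))|\check\alpha_1^0|+C\big(|\check\alpha_2^0|+|\check\alpha_1^0|\big)|\check\alpha_0^0|
\le(1+o(1))|\check\alpha_1^0|+CD_k .
\]
Updating $\eta$ and $B'$ gives \eqref{s2}.

\emph{Case 3: the strong shock.} If $\vartheta_k>\frac12$, the piece that stays solves the new problem
at the old value of $\eta$. If $\vartheta_k<\frac12$, only a $2$-wave can arrive, because the other
families move away from the shock. The cell value then changes by $-\check\alpha_2^{j_*}$ in its
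$2$-component and by $o(1)\check\alpha_2^{j_*}$ in the others. We apply Lemma \ref{lem:riem}(iii) and
update $\eta$ to obtain \eqref{s3}--\eqref{s4}.
\end{proof}

\section{The Glimm-Type Functional and the Convergence of the Scheme}

\begin{proposition}\label{prop:window}
There are $C,\kappa_1>0$, with $\kappa_1=\frac54$ for {\rm(P)}, and for each $T>0$ there are
$C_T,\varepsilon_T>0$, with the following property. Suppose that the wall and the data at $t=0$ satisfy
$\varepsilon_0:=\cV(0)+\Sigma(0)+\cW\le\varepsilon_T$, and put $\cV_*=\cV(0)+\cW$. Then there is an
entropy solution on $0\le t\le T$ with these data, Lipschitz continuous in $t$ with values in $L^1$. It
satisfies, with $s$ the slope of its leading shock,
\begin{gather}
\cV(t)+\TV\{s;(0,T)\}\le C_T\cV_*,\qquad\Sigma(t)\le\Sigma(0)+C_T\cV_*,\label{crude}\\
\cV(T)\le Ce^{-\kappa_1T}\cV(0)+C\cN(T)+C\int_0^Te^{-\kappa_1(T-t)}\cN(t)\,\dd t+C_T\cW .\label{LY}
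\end{gather}
\end{proposition}

\begin{proof}
The proof has five steps.

\smallskip
1. \emph{The functional.} Choose $\delta_0\in(0,\frac14)$ with
$K_{\rm s}(1+4\delta_0)+2C_0\delta_0\le1-\delta_0$. For a constant $C_1$ to be chosen, and for $\delta$
with $10C_1\delta\le\delta_0$, define
\[
\sk_1(\xi)=1+3\delta_0+C_1\int_0^\xi\zeta,\qquad\sk_2(\xi)=1+C_1\int_\xi^1\zeta,\qquad
\sk_0(\xi)=\delta_0\xi+C_1\int_0^\xi\zeta .
\]
These weights are at most $2$, and
\begin{equation}\label{bw}
\sk_1(0)-\sk_2(0)\ge2\delta_0,\qquad\sk_2(1)-K_{\rm s}\sk_1(1)-C_0\sk_0(1)\ge\delta_0 .
\end{equation}
Put
\[
L_k=\sum_{i,j}\sk_i(\xi_j)|\alpha_i^j|,\qquad Q_k=\sum_{j<j'}D(\alpha^j,\alpha^{j'}),\qquad
F_k=L_k+C_2Q_k .
\]
Every approaching pair contains an acoustic wave, so $Q_k=o(1)L_k$. As a function of the strengths, $Q$
is Lipschitz in $\ell^1$ with constant $o(1)$. Passing from $\hat\alpha$ to $\check\alpha$ lowers it by
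at least $D_k$, and deleting the waves absorbed by the boundaries does not raise it. Take $C_2$ large and
then $\varepsilon_1$ small. Lemmas \ref{lem:source}--\ref{lem:sample} and \eqref{bw} give
\begin{equation}\label{F1}
F_{k+1}-F_k\le-D_k-\frac{\delta_0}2I_k+C|B'_{k+1}-B_k'|+P_k
+\Delta t\Big(R_k+\sum_{i,j}\sH_{ii}\sk_i(\xi_j)|\alpha_i^j|\Big).
\end{equation}
Here $P_k$ is the sum, over the waves in the moving pieces, of the absolute strength times the change
$\sk_i(\xi_j\pm h)-\sk_i(\xi_j)$ of the weight. The coefficient of $L_k^\zeta$ in this $R_k$ is
independent of $C_1$ and $\delta$, because the weights are at most $2$.

\smallskip
2. \emph{Decay in the mean.} A wave, or an infinitesimal part of a rarefaction, that is displaced by
$\Delta\xi$ during the step moves to the next node in that direction with probability $|\Delta\xi|/h$.
Let $\lambda_i(\xi)$ be the value of $\Lambda_i/(\eta_s-\eta_b)$ at $\bar\xi=\xi$. For an acoustic wave,
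$\Delta\xi=\Delta t\,(\lambda_i(\xi_j)+o(1))$. For a contact discontinuity, whose direction does not
depend on $S$,
\[
\Delta\xi=\Delta t\,\big(\lambda_0(\xi_j)+O(C_\delta)(\cV_k+\cW+h)\big).
\]
Since $\Sigma_k\le\varepsilon_1$, the conditional expectation $\bar P_k$ of $P_k$, given
$\vartheta_0,\dots,\vartheta_{k-1}$, satisfies
\[
\bar P_k\le\Delta t\Big(\sum_{i,j}\lambda_i(\xi_j)\sk_i'(\xi_j)|\alpha_i^j|+o(1)\cV_k+C_\delta(\cW+h)\Big).
\]
By Lemma \ref{lem:w}(i), $\lambda_i\sk_i'\le-C^{-1}C_1\zeta$ for $i=1,2$, and
$\lambda_0\sk_0'\le-C^{-1}\xi(\delta_0+C_1\zeta)$. We fix $C_1$ so large that these terms absorb the term
$CL_k^\zeta$ in \eqref{F1}. We then fix $\delta$, on which constants may depend from now on.

The remaining negative terms are $-\frac32\sk_i|\alpha_i^j|$ for $i=1,2$ and
$-C^{-1}\delta_0\xi_j|\alpha_0^j|$. Since $\sk_0\asymp\xi$, we have $\cV_k\asymp F_k+\cN_k$. For
$\varepsilon_1$ and $h$ small we conclude that
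\begin{equation}\label{F2}
F_{k+1}+D_k+\frac{\delta_0}2I_k\le e^{-\kappa_1\Delta t}F_k+C|B'_{k+1}-B'_k|
+C\Delta t\,(\cN_k+\cW+h)+(P_k-\bar P_k),
\end{equation}
with $\kappa_1=\frac54$ for (P) and some $\kappa_1>0$ for (E).

\smallskip
3. \emph{Uniform bounds.} Stop the scheme at the first level at which \eqref{small} fails. The partial
sums of $P_k-\bar P_k$ form a martingale with $O(T/h)$ increments of size $O(h)$. By Doob's inequality,
they are all at most $h^{1/4}$ in modulus, with probability tending to $1$. We work on this event.

Initially, $\cV_0\le C(\cV_*+h)$ and $\Sigma_0\le\Sigma(0)+C\cV_0$. Add \eqref{Ngrow} to \eqref{F2}, sum,
and apply Gronwall's inequality. Up to and including the stopping level,
\[
\cV_k+\sum_{k'<k}(D_{k'}+I_{k'})\le C_T(\cV_*+h^{1/4}).
\]
By Lemmas \ref{lem:source}--\ref{lem:sample}, both $\Sigma_{k+1}-\Sigma_k$ and
$|\hat s-s|+|s^+-\hat s|$ are at most $C(D_k+I_k)+\Delta t\,R_k$. Thus the discrete form of
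\eqref{crude} holds up to $C_Th^{1/4}$. If $\varepsilon_T$ and $h$ are small, \eqref{small} never fails.
Iterating \eqref{F2}, and summing the martingale terms by parts, gives the discrete form of \eqref{LY}.

\smallskip
4. \emph{Compactness.} Let $\Psi=(\Psi^X,\Psi^Y)$ be a component of $(\cC,\cF)$, or one of the planar
fluxes $\rho S\bu$ and $\rho\bu\otimes\bu+pI$ that occur in \eqref{ent}. In the layer,
$(D\Psi^X,D\Psi^Y)=\mathsf l\,(D\cC,D\cF)$ for some multiplier $\mathsf l(U)$. The measure
$\dv\Psi(U^h)$ is the sum of four parts, caused by
\begin{enumerate}
\item[(1)] the discontinuities inside the Riemann solutions,
\item[(2)] the sampling,
\item[(3)] the source step,
\item[(4)] the jumps of $\pi^h$ between zones and between levels.
\end{enumerate}
Test part (2) with a $C^1$ function. Each level contributes $O(h)$. The conditional mean of this
contribution is $O(h^2)$, because it would vanish if the test function and $\pi^h$ were constant in each
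cell. As in \cite{Gl}, the total tends to zero in probability. We can therefore choose $h\to0$, and
samples in the event of Step 3, such that part (2) tends to zero for a countable dense set of test
functions, and hence for all of them.

The functions $W^h$ have uniformly bounded variation in $\xi$ and are Lipschitz in $t$ with values in
$L^1$, up to $O(h)$. By Helly's theorem, a subsequence converges in $L^1$ for each $t$ to a function
$W$, and the shock-fronts converge uniformly. The discrete potentials have bounded difference quotients
and converge uniformly to the solution $(Z,\tilde Z)$ of \eqref{Z}. So $U^h\to U=\mathcal U(W,(\eta,Z))$.
Lower semicontinuity of the variation gives \eqref{crude} and \eqref{LY}.

\smallskip
5. \emph{Consistency.} Parts (3) and (4) have mass $O(h^2)$ per cell and step. Up to $O(h)$ in total,
they are Riemann sums in which strongly convergent coefficients multiply $\Gamma$ or the weakly
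convergent difference quotients of $\pi^h$. Their limit is therefore the expression that the chain rule
gives for $\dv\Psi(\mathcal U(W,\pi))$ when $\partial_tW+\sA\partial_\eta W$ is replaced by $\Gamma$. By
Lemma \ref{lem:w} and the definition of $\Gamma$, this is
\[
\mathsf l\,\Big(\frac{\cG}y+\frac1XD\cC\,\sR\,\big\{\Gamma+(\partial_t+\sA\partial_\eta)(\sK Z)-\sg\big\}\Big)
=\mathsf l\,\Big(\frac\cG y+\frac1XD\cC\,\sR\,\sK\,\mathsf r\Big),
\]
where $\mathsf r=\partial_tZ+\phi_0\hat\cF-\tilde Z\in L^\infty$.

For the components of $(\cC,\cF)$, part (1) vanishes. So \eqref{hat} holds with the additional source
$D\cC\,\sR\sK\mathsf r$. Multiply this equation by $\phi_0$ and integrate in $\eta$ to find
\[
\mathsf r(t,\eta)=\int_{\eta_b}^\eta\phi_0\,D\cC\,\sR\,\sK\,\mathsf r\,\dd\eta' .
\]
Gronwall's inequality gives $\mathsf r=0$, so $U$ solves \eqref{sys}.

The test functions need not vanish on the leading shock, since $U^h$ satisfies the jump conditions there
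exactly. For the mass equation they need not vanish on the wall, since $U^h$ has no flux through the
polygon. This gives the slip condition. Finally, part (1) has the sign required in \eqref{ent}, so
Lemma \ref{lem:ent} applies in the layer. The leading shock is compressive because it is close to that
of $\bar U$.
\end{proof}

\section{Global Entropy Solutions and Their Asymptotic Behavior}

It remains to control the weak norm $\cN$ in \eqref{LY}.

\begin{lemma}\label{lem:energy}
There are $C,\kappa_2>0$, independent of $T$ and with $\kappa_2>1$ for {\rm(P)}, such that the solution
of Proposition {\rm\ref{prop:window}} satisfies
\[
\cN(t)\le Ce^{-\kappa_2t}\cV(0)+C_T\big(\varepsilon_0\cV_*^2+\cW\cV_*\big)^{1/2}\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if its total mass over $0\le t\le T$ is at most
$C_T(\varepsilon_0\cV_*^2+\cW\cV_*)$. By \eqref{crude},
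\begin{equation}\label{sup}
|w|+\Sigma\le C_T\varepsilon_0,\qquad|w_\ac|+|\eta-\eta_b||w_0|\le C_T\cV_* .
\end{equation}

1. \emph{The linear system holds up to a small measure.} We claim that
$\mathsf m=\partial_tw+\Lambda\partial_\eta w-\sH w$ has total mass at most $C_T\varepsilon_0\cV_*$ in
the layer. Off the jump set, the chain rule in $BV$ \cite{Vo} gives
$\mathsf m=(\Lambda-\sA)\partial_\eta w+(\sg-\sH w)$. By Lemma \ref{lem:w},
\[
|\mathsf m|\le C|w|\,|\partial_\eta w_\ac|+C|w_\ac|\,|\partial_\eta w_0|
+C|w|\big(|w_\ac|+|\eta-\eta_b||w_0|\big).
\]
On a jump of speed $\dot\eta$, the density of $\mathsf m$ per unit $t$ is $(\Lambda-\dot\eta)[w]$. For a
weak shock this is $O(\sup|w|)\,|[w_\ac]|$. For a contact discontinuity, $[w_\ac]=0$ and the density is
$O(\sup|w_\ac|)\,|[w_0]|$. The claim now follows from \eqref{crude} and \eqref{sup}.

The product rule holds for $BV$ functions if the mean of the two traces is used on jumps. In the
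derivation of \eqref{id}, the components of $\mathsf m$ are multiplied by factors of size
$O(|w_\ac|+|\eta-\eta_b|^2|w_0|)$. Hence, in the coordinates $(t,\omega)$,
\begin{equation}\label{id2}
\partial_t(\mathsf e+\psi'J)-\partial_\omega J+\mathsf d\quad\text{is negligible}.
\end{equation}
By \eqref{space}, $\mathsf e+\psi'J\asymp\mathsf e$.

2. \emph{Boundary terms.} Along the wall, $\omega-\omega_b$ and its $t$-derivative are $O(\cW)$, and the
slip condition gives $f=O(\cW)$. So the flux through the wall is negligible. Write the shock as
$\omega=\beta+d(t)$, and let $\beta+\iota$ be its inclination. The trace of $U$ there is
$\Theta(\beta+\iota)$. Thus $|d|+|\iota|\le C\cV$, and \eqref{linRH} holds up to $O(\cV^2)$. Integrate
\eqref{id2} across the layer and use \eqref{coer}. The energy
\[
E=\int(\mathsf e+\psi'J)\,\dd\omega+\tfrac12\scc_1\scc_3d^2
\asymp\int\big(|w_\ac|^2+(\omega-\omega_b)^2w_0^2\big)\dd\omega+d^2
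\]
then satisfies $E'+2\kappa_2E\le0$ up to a negligible term, for some $\kappa_2>0$. Since
$E(0)\le C\cV_*^2$ and $\cN\le C\sqrt E+C\cW$, the lemma follows for (E).

3. \emph{The rate for {\rm(P)}.} Let $\varphi$ be the velocity potential that equals $u_\infty x$ on the
shock, and let $\Phi=\varphi-r\,l(\omega)$. Put $(\tilde a,\tilde f)=e^\tau(a,f)$ and
$\tilde d=e^{t+\psi(\beta)}d$. Up to the errors in Steps 1--2 and terms quadratic in $w$, we have, in
the coordinates $(\tau,\omega)$,
\[
\partial_\omega\tilde a=\sa\,\partial_\tau\tilde f,\qquad
\partial_\omega\tilde f=\sbb(\partial_\tau+1)\tilde a,\qquad
\partial_\tau\Phi=\tilde a,\qquad\partial_\omega\Phi=\sa\tilde f .
\]
On the shock, to the same accuracy, $\Phi=-\scc_1\tilde d$, $\tilde a=-\scc_1\tilde d'$, and
$\tilde f=\scc_2(\tilde d'+\tilde d)$. For a small $\epsilon>0$ put
\[
\tilde J=(\tilde a+\epsilon\Phi)\tilde f,\qquad
\tilde{\mathsf e}=\tfrac12(\sa\tilde f^2+\sbb\tilde a^2)+\epsilon\sbb\big(\Phi\tilde a+\tfrac12\Phi^2\big).
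\]
Then, up to negligible terms,
\begin{align*}
\partial_\omega\tilde J&=\partial_\tau\tilde{\mathsf e}+(1-\epsilon)\sbb\tilde a^2+\epsilon\sa\tilde f^2
&&\text{in the layer},\\
-\tilde J&=\scc_1\scc_2\big((\tilde d')^2+(1+\epsilon)\tilde d\tilde d'+\epsilon\tilde d^2\big)
&&\text{on the shock},
\end{align*}
and the flux through the wall is again negligible. Integrating $\nabla\Phi=\bu-\bar\bu$ from the shock
along a cross-section gives $\sup|\Phi|\le C(|\tilde d|+\|(\tilde a,\tilde f)\|_{L^2})$. Hence, for
$\epsilon$ small,
\[
\tilde E=\int(\tilde{\mathsf e}+\psi'\tilde J)\,\dd\omega+\tfrac12(1+\epsilon)\scc_1\scc_2\tilde d^2
\asymp e^{2t}E ,
\]
and $\tilde E'+2\epsilon'\tilde E\le0$ up to a negligible term, for some $\epsilon'>0$. This gives
$\kappa_2=1+\epsilon'$.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{thm:P}} and {\rm\ref{thm:E}}]
The proof has four steps.

\smallskip
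1. \emph{Contraction.} Take $\kappa=1$ for (P), and $0<\kappa<\min\{1,\kappa_1,\kappa_2\}$ for (E). In
both cases $\kappa<\kappa_3:=\min\{\kappa_1,\kappa_2\}$. Inserting Lemma \ref{lem:energy} into
\eqref{LY} gives
\[
\cV(T)\le C(1+T)e^{-\kappa_3T}\cV(0)+C_T\big(\varepsilon_0\cV_*^2+\cW\cV_*\big)^{1/2}.
\]
Fix $T$ so that $C(1+T)e^{-\kappa_3T}\le\frac14e^{-\kappa T}$. Constants may now depend on $T$. After
decreasing $\varepsilon_T$, Young's inequality yields
\begin{equation}\label{contr}
\cV(T)\le\tfrac12e^{-\kappa T}\cV(0)+C\cW .
\end{equation}

2. \emph{Iteration.} The tangents of the body are directions of generators of cones in our family.
Hence the body is a graph $Y=B(X)$, $X\asymp x$ along it, and $B'$ is a smooth function of $b'$. The
quantity $\tilde m_\kappa(X)$ formed with $|\dd B'|$ is comparable to $m_\kappa(x)$ at corresponding
points, and $X^\kappa\tilde m_\kappa(X)$ is nondecreasing.

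For $n\in\mathbb Z$ let $X^n=e^{nT}$. By Lemma \ref{lem:range} there is a unique $\beta_n\in\mathcal B$
whose cone passes through $(X^n,B(X^n))$. The problem is invariant under dilations, so
Proposition \ref{prop:window} and \eqref{contr} apply on $[X^n,X^{n+1}]$ with background
$\bar U_{\beta_n}$. Let $\cW^n$ be the corresponding value of $\cW$, and let $\cV^n,\Sigma^n$ be the
initial values of $\cV,\Sigma$. The identity $XB'(X+)-B(X)=\int_{(0,X]}X'\,\dd B'(X')$ and the
inequality $\omega_b'>0$ give
\[
|\beta_{n+1}-\beta_n|\le C\cW^n,\qquad\cW^n\le C\tilde m_\kappa(X^{n+1}).
\]
Replacing $\beta_n$ by $\beta_{n+1}$ changes $\cV$ by $O(\cW^n)$ and does not change $\Sigma$.

Start at some level $X^{n_0}$ with the conical flow $\bar U_{\beta_{n_0}}$, so that
$\cV^{n_0}=\Sigma^{n_0}=0$. As long as the smallness condition of Proposition \ref{prop:window} holds,
\[
\cV^{n+1}\le\tfrac12e^{-\kappa T}\cV^n+C\tilde m_\kappa(X^{n+1}),\qquad
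\Sigma^{n+1}\le\Sigma^n+C(\cV^n+\cW^n).
\]
Since $e^{-\kappa T}\tilde m_\kappa(X^n)\le\tilde m_\kappa(X^{n+1})$, induction gives
\begin{equation}\label{final}
\cV^n\le C\tilde m_\kappa(X^n),\qquad
\Sigma^n\le C\sum_{n'\in\mathbb Z}\tilde m_\kappa(X^{n'})\le C\,\TV\{b'\}.
\end{equation}
For (P) there is no $\Sigma$, and $\tilde m_1\le C\varepsilon$ by \eqref{hyp}. For (E), both right-hand
sides are at most $C\varepsilon$. So if $\varepsilon$ is small, the construction continues for all
$n\ge n_0$, with bounds independent of $n_0$.

\smallskip
3. \emph{The vertex.} Let $n_0\to-\infty$. By Helly's theorem and a diagonal argument, a subsequence
converges in $L^1$ on every cross-section, and the shock-fronts converge locally uniformly. The weak form
of the equations, the slip condition, the inequalities \eqref{ent}, and the bounds above pass to the
limit. On $[X^n,X^{n+1}]$, the polar angle and the inclination of the shock differ from $\beta_n$ by at
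most $C\tilde m_\kappa(X^{n+1})$. Hence the shock is a Lipschitz graph $y=\chi(x)>b(x)$ with
$\chi(0)=0$.

Estimates \eqref{crude} and \eqref{final} give $\TV\{U;\ell_x\}\le C$. Summing the variation of the
shock slope over the intervals, and its jumps at their endpoints, gives
$\TV\{\chi'\}\le C\sum_n\tilde m_\kappa(X^n)\le C\,\TV\{b'\}$. This proves (i). If $\ell_x$ lies in
$\{X^n\le X\le X^{n+1}\}$, then $|\beta(x)-\beta_n|\le C\cW^n$. Therefore
$\mathcal D(x)\le C\tilde m_\kappa(X^{n+1})\le Cm_\kappa(Cx)$, which is \eqref{mainest}.

\smallskip
4. \emph{The limit $x\to\infty$.} The distance from $U$ to the conical flow of slope $b_\infty'$ is at
most
\[
C\mathcal D(x)+C\Big|\frac{b(x)}x-b'_\infty\Big|\le Cm_\kappa(Cx)+C\mu((x,\infty)).
\]
The same bound holds for the inclination of the shock. If $\mu$ is finite, it tends to zero by dominated
convergence. If $\kappa=1$, it is at most $Cx^{-1}\int_0^\infty x'\,\dd\mu(x')$. This proves (iii).
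\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:Pi}}

Let $\Pi_0$ be the integral in the lemma, so that
\[
\Pi_0=\int_{\omega_b}^\beta e^{3K}\varrho\,(1-N^2)\,g^2\Big(\frac{l^2}4+\frac{n^2}{8(M^2-1)}\Big)\dd\omega .
\]
Put $\mathfrak m=M_b^{-2}<1$ and $G=\gamma-1+2\mathfrak m$. The proof has two steps.

\smallskip
1. By \eqref{TM} and \eqref{mono}, $\rho'/\rho=-n\varpi/c^2\ge-K'$. So $e^{3K}\varrho$ is increasing,
and it is at most $\varrho_s$. Also $(\gamma-1)g\le Gn\varpi/q_b^2$. We use $n$ as the variable of
integration. Then
\[
\varpi\,\dd\omega=\frac{\nu\,\dd n}{l(1-N^2)+\nu},\qquad
\frac\nu{2q_b}\le\frac{\nu}{l(1-N^2)+\nu}\le\frac1{2-N_s^2}.
\]
Bernoulli's law reads $(\gamma-1)q^2+2c^2=Gq_b^2$, and it gives
$\dd M^2=Gq_b^2c^{-4}n\varpi\,\dd\omega$. Since $\nu$ is decreasing in $\omega$, $c\le c_b$, and $M_b>1$,
integration from the cone yields
\[
M^2-1\ge\frac{Gq_b\nu n^2}{4c_b^4},\qquad\text{that is,}\qquad
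\frac{\nu n^2}{M^2-1}\le\frac{4q_b^3\mathfrak m^2}G .
\]
Using $(1-N^2)\varpi=\nu$ and $\nu l^2\le q_b^3$, we obtain
\[
(\gamma-1)^2\Pi_0\le\frac{\varrho_sG^2}{q_b(2-N_s^2)}\Big(\frac14+\frac{\mathfrak m^2}{2G}\Big)
\int_0^{n_s}n^2\,\dd n=\frac{\varrho_sn_s^3\,G(G+2\mathfrak m^2)}{12\,q_b\,(2-N_s^2)} .
\]

2. Put $\mathfrak s=z(\gamma-1+\mathfrak m)$ and $\mathfrak t=z\mathfrak m\le\mathfrak s$. By \eqref{z},
$\mathfrak s$ is the left-hand side of \eqref{condE}, and
\[
zG=\mathfrak s+\mathfrak t,\qquad z(G+2\mathfrak m^2)\le\mathfrak s+3\mathfrak t,\qquad
2-N_s^2\ge1+\tfrac12(\mathfrak s+\mathfrak t).
\]
The function $x\mapsto(1+x)(1-(\gamma-1)z-x)$ decreases for $x\ge0$, and $z/M_s^2\le\mathfrak t$. Hence
Lemma \ref{lem:lin} gives
\[
\scc_1\scc_2\ge\frac{\varrho_s\nu_s^2n_s}{l_s}\,(1+\mathfrak t)(1-\mathfrak s).
\]
As $l_s\le q_b$, we conclude that
\[
\frac{\scc_4^2\,\Pi_0}{\scc_1\scc_2}\le\frac1{12(1-\mathfrak s)}\cdot
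\frac{\mathfrak s+\mathfrak t}{1+\frac12(\mathfrak s+\mathfrak t)}\cdot
\frac{\mathfrak s+3\mathfrak t}{1+\mathfrak t}
\le\frac{2\mathfrak s^2}{3(1-\mathfrak s)(1+\mathfrak s)^2},
\]
because the last two factors in the middle increase with $\mathfrak t$. The right-hand side increases
with $\mathfrak s$ and equals $\frac{504}{507}<1$ at $\mathfrak s=\frac67$. \qed

\end{document}
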